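\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\AdS}{\widetilde{AdS}^{n,1}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\II}{\mathit{II}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Prescribed scalar curvature in Anti-de Sitter space]{A short solution of the
Dirichlet problem for the prescribed scalar curvature in Anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bayard's existence theorem for spacelike graphs with prescribed
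scalar curvature and strictly convex boundary data in Anti-de Sitter space. One of the two
convexity assumptions on the boundary data turns out to be superfluous.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and let $B^n$ be the open unit ball of $\R^n$. The Poincar\'e model of
Anti-de Sitter space is $\AdS=B^n\times\R$ with the metric
$$g=\mu^2(g_S-dt^2),\qquad \mu=\frac{1+|x|^2}{1-|x|^2},\qquad
g_S=\frac{4|dx|^2}{(1+|x|^2)^2}.$$
Write $\R^{n,2}$ for $\R^{n+2}$ with the form
$\langle X,X\rangle=\sum_{i\leq n}X_i^2-X_{n+1}^2-X_{n+2}^2$. The map
\begin{equation}\label{X}
X(x,t)=(y,\ \mu\cos t,\ \mu\sin t),\qquad y=\frac{2x}{1-|x|^2}\in\R^n,
\end{equation}
is a local isometry onto the quadric $\langle X,X\rangle=-1$. We use it to view tangent
vectors of $\AdS$ as vectors of $\R^{n,2}$.

Let $\Omega$ be a domain with compact closure in $B^n$. A function $u:\Ob\to\R$ is
\emph{spacelike} if its gradient for $g_S$ satisfies $|\nabla^Su|<1$. Its graph then has an
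upward unit normal $N$, a second fundamental form $h=\langle\tn N,\cdot\rangle$ and
principal curvatures $\lambda_1,\dots,\lambda_n$. We set
$$\sigma=\sum_i\lambda_i,\qquad \sigma_2=\sum_{i<j}\lambda_i\lambda_j,\qquad
\mathcal H_2[u]=\binom n2^{-1}\sigma_2,$$
so that the scalar curvature of the graph is $-n(n-1)(1+\mathcal H_2[u])$. A spacelike
function $u\in C^2(\Ob)$ is \emph{admissible} if $\sigma>0$ and $\sigma_2>0$. We look for
admissible solutions of
\begin{equation}\label{DP}
\mathcal H_2[u]=H\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.
\end{equation}
We call $\Omega$ \emph{strictly convex} if it is convex and $\partial\Omega$ has positive
principal curvatures. Bayard \cite{Bay} solved \eqref{DP} under two conditions on the graph
$M_\varphi$ of $\varphi$:
\begin{enumerate}
\item[(H1)] the principal curvatures of $M_\varphi$ are positive;
\item[(H2)] if $\II$ is the second fundamental form of $\Sigma=\partial M_\varphi$ in $\AdS$,
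then $\langle\II,\xi\rangle$ is positive definite for each inward spacelike normal $\xi$
to $\Sigma$.
\end{enumerate}
We prove his theorem in the following form, in which (H2) is not assumed.

\begin{thm}\label{main}
Let $\alpha\in(0,1)$. Suppose that $\Omega$ is strictly convex for $g_S$, contains $0$ and
has a $C^{4,\alpha}$ boundary. Let $H\in C^{2,\alpha}(\Ob)$ be positive, and let
$\varphi\in C^{4,\alpha}(\Ob)$ be spacelike and satisfy {\rm(H1)}. Then \eqref{DP} has
exactly one admissible solution, and it belongs to $C^{4,\alpha}(\Ob)$.
\end{thm}

\begin{rem}
(1) The statement in \cite{Bay} is printed with $\partial\Omega\in C^{2,\alpha}$. This has
to be read as $C^{4,\alpha}$. We show in Appendix \ref{app} that the conclusion
$u\in C^{4,\alpha}(\Ob)$ forces $\partial\Omega\in C^{4,\alpha}$, and that with a $C^{2,1}$
boundary there may be no admissible solution at all, even under (H1) and (H2).

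\noindent(2) Some intermediate estimates of \cite{Bay} hold for all the symmetric functions
$\sigma_m$. Our arguments, like the theorem, concern $\sigma_2$ only.
\end{rem}

We now place the proof among earlier works. In Minkowski space the problem was solved by
Bayard \cite{Bay1} and Urbas \cite{Ur}; see \cite{GJ,BW} for recent developments. The proof
in \cite{Bay} follows the same scheme. Its gradient estimate needs a lower barrier, which is
where (H2) enters, and an upper barrier supplied by Bartnik's existence theorem \cite{Bar}.
Its boundary $C^2$ estimate rests on Ivochkina's nonlinear auxiliary function \cite{Iv} and a
case analysis with the Ivochkina--Lin--Trudinger inequality. Its global $C^2$ estimate is
completed by referring to \cite{Ur}. We use none of these. Beyond the structure equations of
a hypersurface, we quote only linear elliptic theory and the Evans--Krylov theorem.

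There are two main simplifications. First, the gradient is bounded in the interior and on the
boundary by one maximum argument, without barriers. The idea of using two weights which agree
on the boundary, and of exploiting the first order condition at a boundary maximum, is
Bartnik's \cite{Bar}, for the mean curvature. What we add is a pair of weights suited to
$\sigma_2$. Second, the mixed and the double normal derivatives are both obtained from one
linear lemma on Killing fields. Infinitesimal rotations were used for boundary estimates by
Caffarelli, Nirenberg and Spruck \cite{CNS} (see \cite{RWX} for Minkowski space), and the
reduction of the double normal estimate to a single minimum point is due to Trudinger
\cite{Tr}. For the global $C^2$ estimate we take Gerhardt's test function \cite{Ge} and
treat the third order terms in the spirit of \cite{Ur}, using only the Cauchy--Schwarz
inequality. The operator $L$ below and its basic identities are classical \cite{CY,Ro}.

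Section \ref{sec method} reduces the theorem to a priori estimates. The $C^1$ estimate is
proved in Section \ref{sec C1} and the $C^2$ estimate in Section \ref{sec C2}. The appendix
is not used in the proof of Theorem \ref{main}.

\section{The continuity method and the $C^0$ estimate}\label{sec method}

Let $M$ be the graph of a spacelike function $u$ and $\nabla$ its Levi-Civita connection.
Put $T=\partial_t$ and $\nu=-\langle T,N\rangle=\mu(1-|\nabla^Su|^2)^{-1/2}\geq1$. For every
function $\phi$ on $\AdS$,
\begin{equation}\label{hess}
\nabla d\phi=\tn d\phi+d\phi(N)\,h\qquad\text{on }TM.
\end{equation}
Taking $\phi=t-u$ gives $h=\nu\,(D^2u+b(x,Du))$ in the chart $x$, with $b$ smooth. Since
$2\sigma_2=\sigma^2-|h|^2$, admissibility means $\sigma>|h|$. This condition defines a convex
cone on which $\sqrt{\sigma_2}$ is concave and $\partial\sigma_2/\partial h=\sigma g-h$ is
positive definite. So $\sqrt{\mathcal H_2}$ is a function of $(x,Du,D^2u)$ which is elliptic
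and concave in $D^2u$ on admissible jets. Uniqueness follows from the usual comparison
principle.

\begin{lem}\label{comp}
Let $u,v\in C^2(\Omega)\cap C^0(\Ob)$ be spacelike with $\sigma,\sigma_2>0$ in $\Omega$. If
$\mathcal H_2[v]\geq\mathcal H_2[u]$ in $\Omega$ and $v\leq u$ on $\partial\Omega$, then
$v\leq u$.
\end{lem}
\begin{proof}
Near a point where $Du=Dv$, the segment joining the jets of $u$ and $v$ is admissible. There
$\mathcal H_2[v]-\mathcal H_2[u]=\mathcal E(v-u)$, with $\mathcal E$ linear, elliptic and
without term of order zero. If $v-u$ had a positive maximum, the strong maximum principle
would make it constant, contradicting the boundary condition.
\end{proof}

For $s\in[0,1]$ consider \eqref{DP} with right-hand side
$H_s=sH+(1-s)\mathcal H_2[\varphi]$. The set of $s$ for which there is an admissible solution
in $C^{4,\alpha}(\Ob)$ contains $0$, by (H1). It is open by the implicit function theorem and
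Schauder theory \cite[Chapter 6]{GT}, because the linearized operator has no term of order
zero.

From now on $c$ and $C$ are positive constants which depend only on $\Omega,\varphi,H$ and may
change from line to line. A solution $u$ and the function $\varphi$ are $1$-Lipschitz for
$g_S$ and agree on $\partial\Omega$, so
\begin{equation}\label{C0}
|u-\varphi|\leq2\pi.
\end{equation}
We will prove that every admissible solution $u\in C^4(\Ob)$ satisfies
\begin{equation}\label{goal}
\nu\leq C\qquad\text{and}\qquad\sigma\leq C.
\end{equation}
Since $\sigma^2-|h|^2\geq c$, the jets of $u$ then stay in a fixed compact set of admissible
jets. The Evans--Krylov theorem up to the boundary (\cite{Kr,CKNS}, \cite[Section 17.8]{GT})
states that, for a $C^2$ equation which is uniformly elliptic and concave in $D^2u$, with
$C^4$ boundary and boundary values, a $C^2(\Ob)$ bound on a $C^4$ solution implies a
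$C^{2,\beta}(\Ob)$ bound for some $\beta>0$. Schauder theory improves this to a
$C^{4,\alpha}(\Ob)$ bound. The set of $s$ is therefore closed, and Theorem \ref{main} follows.
It remains to prove \eqref{goal}.

\section{The $C^1$ estimate}\label{sec C1}

\subsection{Notation and basic formulas}
We write the equation as $\sigma_2=f$, where $f=\binom n2H_s$ is regarded as a function on
$\Ob\times\R$. Note that $\sigma\geq\sqrt{2f}\geq c$. Indices on functions denote covariant
derivatives in an orthonormal frame $e_1,\dots,e_n$ of $M$, and the frame is principal
whenever the $\lambda_i$ appear. We set
$$F^{ij}=\sigma\delta_{ij}-h_{ij},\qquad L\phi=\sum_{i,j}F^{ij}\phi_{ij},\qquad
Q=\sum_iF^{ii}\lambda_i^2\geq0.$$
Then $\sum F^{ii}=(n-1)\sigma$, $\sum F^{ii}\lambda_i=2f$, and
\begin{equation}\label{alg}
2f\leq\sigma^2-\lambda_i^2=F^{ii}(F^{ii}+2\lambda_i)\leq2\sigma F^{ii}.
\end{equation}
In $\R^{n,2}$ we have $X_{ij}=h_{ij}N+\delta_{ij}X$ and $N_i=\sum_jh_{ij}e_j$. The Codazzi
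equations give $\sum_{i,j}F^{ij}h_{ik;j}=f_k$. Hence
\begin{equation}\label{LXN}
LX=2fN+(n-1)\sigma X,\qquad LN=\nabla f+QN+2fX.
\end{equation}

Two functions vanishing on $\Sigma=\partial M$ will carry the convexity assumptions. The first
is $\tau=t-\varphi(x)$. To define the second, observe that $x\mapsto y$ is the central
projection of the hemisphere $(B^n,g_S)$, which sends geodesics to lines. In the coordinate
$y$, the domain $\Omega$ is thus strictly convex in the Euclidean sense and contains $0$. Let
$J(y)$ be its gauge, that is, the positively $1$-homogeneous function equal to $1$ on
$\partial\Omega$, and let $\rho=J^2-1$. On the collar $U=\{1/2\leq J\leq1\}$ we have
$D^2\rho\geq cI$ and $y\cdot D\rho=2J^2\geq c$. Since $\tn dX=g\,X$, every function $w(y)$
satisfies
\begin{equation}\label{wy}
\tn dw=D^2w(dy,dy)+(y\cdot Dw)\,g.
\end{equation}
Moreover $g\leq|dy|^2$ by \eqref{X}. Over $U$ we therefore have
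\begin{equation}\label{rho}
\tn d\rho\geq c\,g\ \text{ on spacelike vectors},\qquad|\nabla\rho|\geq|D\rho|\geq c.
\end{equation}

At a point of $\Sigma$ we always take $e_1,\dots,e_{n-1}$ tangent to $\Sigma$ and $e_n$
pointing into $M$, so that $\rho_n<0$. Let $h'$ be the restriction of $h$ to $T\Sigma$. The
equation reads
\begin{equation}\label{eqb}
F^{nn}h_{nn}=f-\sigma_2(h')+\sum_{i<n}h_{in}^2,\qquad F^{nn}=\tr h',
\end{equation}
where $\sigma_2(h')=0$ if $n=2$. The linear forms $-\langle N,\cdot\rangle$ and
$\nu\,(d\tau-\frac{\tau_n}{\rho_n}d\rho)$ coincide, since both vanish on $TM$ and take the
value $\nu$ on $T$. Thus
\begin{equation}\label{hprime}
h'=-\langle\II,N\rangle=\nu\Big(d\tau(\II)-\frac{\tau_n}{\rho_n}\,d\rho(\II)\Big).
\end{equation}
Finally,
\begin{equation}\label{conv}
d\tau(\II)\geq c\,g\qquad\text{and}\qquad-d\rho(\II)\geq c\,g\qquad\text{on }T\Sigma.
\end{equation}
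The first inequality follows from (H1) and \eqref{hprime} applied to $M_\varphi$. The second
follows from \eqref{rho}, because $\rho|_\Sigma=0$ gives $\tn d\rho+d\rho(\II)=0$ on $T\Sigma$.

\subsection{The test function}
Let $\|\cdot\|$ be the Euclidean norm of $\R^{n+2}$. Since $\nu\leq C\|N\|$, the first half of
\eqref{goal} is a consequence of the following result.

\begin{prop}\label{grad}
We have $\|N\|\leq C$ on $M$.
\end{prop}

The proof occupies the rest of the section. For a constant $K\geq1$ to be chosen, let
$$\chi_+(\tau)=e^{K\tau}-1,\qquad\chi_-(\tau)=K^{-1}e^{-2\pi K}(e^{-K\tau}-1).$$
Both weights vanish at $0$ and satisfy $\chi''=K|\chi'|$. By \eqref{C0}, on $M$ we have
$$\chi_+'>0,\qquad-1\leq\chi_-'<0,\qquad|\chi_\pm'|\geq e^{-4\pi K}.$$
Choose a point $p\in M$ and a weight $\chi\in\{\chi_+,\chi_-\}$ which together maximize
$\log(1+\|N\|)+\chi(\tau)$. It suffices to bound $\|N(p)\|$ for one value of $K$ depending
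only on the data. In this section $c$ and $C$ do not depend on $K$.

Fix $a\in\R^{n,2}$ with $\|a\|=1$ and $\langle N(p),a\rangle=\|N(p)\|$, and set
$$\theta=\langle N,a\rangle,\qquad\ell=\langle X,a\rangle,\qquad
\Phi=\log(1+\theta)+\chi(\tau).$$
Since $\theta\leq\|N\|$, the function $\Phi$ has a local maximum at $p$. We may assume that
$\theta(p)$ is large. From $a=\nabla\ell-\theta N-\ell X$ and the formula for $N_i$ we get,
at $p$,
\begin{equation}\label{ell}
|\nabla\ell|^2=\theta^2+\ell^2+\langle a,a\rangle\leq\theta(1+\theta),\qquad
\theta_i=\sum_jh_{ij}\ell_j.
\end{equation}

\begin{lem}\label{size}
At $p$, in any orthonormal frame, $\|e_i\|\leq C(1+|\tau_i|)$ and
$c\theta\leq|\nabla\tau|\leq C\theta$. If $|\tau_i|=\max_j|\tau_j|$, then
$c\leq\ell_i/\tau_i\leq C$.
\end{lem}
\begin{proof}
The level sets of $\tau$ are spacelike, so $g+C\,d\tau^2$ is a Riemannian metric on the
compact set $\{|\tau|\leq2\pi\}$ for large $C$. Comparing it with $\|\cdot\|^2$ gives
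\begin{equation}\label{norm}
\|\xi\|\leq C(1+|d\tau(\xi)|)\qquad\text{whenever }\langle\xi,\xi\rangle\leq1.
\end{equation}
For $\xi=e_i$ this is the first claim. For $\xi=N$ it shows that the positive number
$d\tau(N)$ lies between $c\theta$ and $C\theta$. The second claim follows, because
$|\nabla\tau|^2=d\tau(N)^2+\langle\tn\tau,\tn\tau\rangle$. For $\xi=e_i-\tau_iN/d\tau(N)$ it
gives $|\ell_i-\tau_i\theta/d\tau(N)|\leq C$. If $|\tau_i|$ is maximal then
$|\tau_i|\geq c\theta$, and we divide by $\tau_i$.
\end{proof}

\subsection{The case of an interior maximum}
Suppose that $p\notin\Sigma$. By \eqref{LXN}, \eqref{ell} and the bound
$|f_i|\leq C\|e_i\|\leq C\theta$,
$$L\log(1+\theta)=\sum_iF^{ii}\lambda_i^2\,\frac{\theta(1+\theta)-\ell_i^2}{(1+\theta)^2}
+\frac{\langle\nabla f,\nabla\ell\rangle+2f\ell}{1+\theta}\geq-C\theta.$$
Put $G=\sum F^{ii}\tau_i^2$. Formula \eqref{hess} and Lemma \ref{size} give
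$|L\tau|\leq C(G+\sigma+\theta)$. Since $L\chi(\tau)=\chi''G+\chi'L\tau$, we obtain
\begin{equation}\label{int}
0\geq L\Phi\geq|\chi'|\big((K-C)G-C\sigma-C\theta\big)-C\theta.
\end{equation}
Number the principal directions so that $|\tau_1|$ is maximal. Then $G\geq cF^{11}\theta^2$.
The condition $\Phi_1=0$ reads $\lambda_1=-(1+\theta)\chi'\tau_1/\ell_1$. So $\lambda_1<0$ if
$\chi=\chi_+$, and $\lambda_1\leq C|\chi'|\theta$ if $\chi=\chi_-$. In both cases
$$\lambda_1\leq C\delta\theta,\qquad\text{where }\delta=\min(1,|\chi'|)\geq e^{-4\pi K}.$$
In particular $\sigma=F^{11}+\lambda_1\leq CG+C\theta$. For large $K$, \eqref{int} now gives
$KG\leq C\theta/\delta$, hence $F^{11}\leq C/(K\delta\theta)$. By \eqref{alg},
$$2f\leq F^{11}(F^{11}+2\lambda_1)\leq\frac{C}{(K\delta\theta)^2}+\frac CK.$$
This bounds $\theta(p)$ as soon as $C/K\leq\min f$.

\subsection{The case of a boundary maximum}
Suppose that $p\in\Sigma$. Both weights vanish at $p$, so either may serve as $\chi$. We take
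$\chi_+$ if $\tau_n>0$ and $\chi_-$ if $\tau_n<0$. Since $\tau_i=0$ for $i<n$, Lemma
\ref{size} shows that $|\ell_i|\leq C$ for $i<n$, that $c\leq\ell_n/\tau_n\leq C$, and that
$|\ell_n|\geq c\theta$. Also $|h'|=|\langle\II,N\rangle|\leq C\theta$.

For $i<n$ the condition $\Phi_i=0$ reads $h_{in}\ell_n=-\sum_{j<n}h_{ij}\ell_j$, so
$|h_{in}|\leq C$. The condition $\Phi_n\leq0$ then gives
$h_{nn}\ell_n+(1+\theta)|\chi'(0)\tau_n|\leq C$. Dividing by $|\ell_n|$,
\begin{equation}\label{bdy}
\operatorname{sign}(\tau_n)\,h_{nn}\leq C-c\,|\chi'(0)|\,\theta.
\end{equation}
If $\tau_n>0$, then $\chi'(0)=K$ and $0<\sigma=\tr h'+h_{nn}\leq(C-cK)\theta$. This is
impossible for large $K$. If $\tau_n<0$, then $h'\geq c\,g$ by \eqref{hprime} and
\eqref{conv}. Thus $F^{nn}\geq c$ and $\sigma_2(h')\geq0$, and \eqref{eqb} gives
$h_{nn}\leq C$. Now \eqref{bdy} yields $\theta(p)\leq Ce^{2\pi K}$. Proposition \ref{grad} is
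proved.\qed

\section{The $C^2$ estimate}\label{sec C2}

We now know that $\|N\|\leq C$. Since $|\nabla\tau|\leq d\tau(N)\leq C$, \eqref{norm} also
gives $\|e_i\|\leq C$ everywhere. By \eqref{hess}, a function $\phi$ with controlled $C^2$ norm
in $\AdS$ therefore satisfies $|\nabla\phi|\leq C$ and $|\Delta\phi|+|L\phi|\leq C\sigma$ on $M$.

\subsection{Reduction to the boundary}

\begin{prop}\label{global}
We have $\max_M\sigma\leq C(1+\max_\Sigma\sigma)$.
\end{prop}
\begin{proof}
The Gauss, Codazzi and Ricci equations give
$h_{ii;jj}-h_{jj;ii}=-(1+\lambda_i\lambda_j)(\lambda_i-\lambda_j)$. Taking the Laplacian of
$\sigma^2-|h|^2=2f$, we deduce
\begin{equation}\label{simons}
L\sigma=|\nabla h|^2-|\nabla\sigma|^2+\sigma Q+\sigma^2-(n+2f)|h|^2+\Delta f.
\end{equation}
Differentiating the same equation once gives, for every $\kappa\in\R$,
$$(\sigma-\kappa)\nabla_i\sigma=\sum_j(\lambda_j-\kappa)h_{jj;i}
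+\sqrt{2f}\cdot\frac{f_i}{\sqrt{2f}}.$$
Let $P_i=\sum_{j\neq i}h_{jj;i}^2$, and note that
$\sum_j(\lambda_j-\kappa)^2+2f=(\sigma-\kappa)^2+(n-1)\kappa^2$. The Cauchy--Schwarz
inequality, with $\kappa=0$ and with $\kappa=\lambda_i$, yields
\begin{equation}\label{CS}
(\nabla_i\sigma)^2\leq\sum_jh_{jj;i}^2+C,\qquad
(\nabla_i\sigma)^2\leq\Big(1+\frac{(n-1)\lambda_i^2}{(F^{ii})^2}\Big)(P_i+C).
\end{equation}
As $\nabla h$ is totally symmetric, $|\nabla h|^2\geq\sum_{i,j}h_{jj;i}^2+2\sum_iP_i$. So
\eqref{simons} and the first inequality in \eqref{CS} give
\begin{equation}\label{Llog}
L\log\sigma\geq\sum_i\Big(F^{ii}\lambda_i^2+\frac{2P_i}{\sigma}
-F^{ii}\frac{(\nabla_i\sigma)^2}{\sigma^2}\Big)-C\sigma.
\end{equation}

Let $B>0$ and suppose that $\log\sigma+B|y|^2$ attains its maximum at an interior point. There
$|\nabla\sigma|/\sigma\leq CB$, and we may assume that $\sigma$ is large in terms of $B$. If
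$|\lambda_i|\geq|\nabla_i\sigma|/\sigma$, the $i$-th term of the sum in \eqref{Llog} is
nonnegative. Otherwise $|\lambda_i|\leq CB$, so $F^{ii}/\sigma$ is close to $1$, and the second
inequality in \eqref{CS} gives $F^{ii}(\nabla_i\sigma)^2\leq2\sigma(P_i+C)$. The $i$-th term is
then at least $-C/\sigma$. Hence $L\log\sigma\geq-C\sigma$, with $C$ independent of $B$. On the
other hand $L|y|^2\geq2\sigma-C$ by \eqref{hess} and \eqref{wy}. Therefore
$0\geq(2B-C)\sigma-CB$, which bounds $\sigma$ at the maximum point once $B$ is fixed large.
\end{proof}

\subsection{The estimate on the boundary}
By \eqref{hprime}, $|h'|\leq C$. The other components of $h$ are controlled by the next lemma.

\begin{lem}\label{key}
Let $V$ be a vector field of $\AdS$ along $\Sigma$ with $\|V\|_{C^2(\Sigma)}\leq C$. Suppose
that $\langle V,N\rangle\geq0$ on $\Sigma$, with equality at a point $p$. Then
$h(V,e_n)\geq-C$ at $p$.
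\end{lem}
\begin{proof}
We first approximate $V$ by a Killing field. Let $\Pi$ be the orthogonal projection onto the
normal plane of $\Sigma$ in $\AdS$. It depends only on the data, and $\Pi N=N$. There is a
skew-symmetric endomorphism $A$ of $\R^{n,2}$, with $\|A\|\leq C$, such that
$$AX=V\qquad\text{and}\qquad\Pi(Ae_i)=\Pi(dV(e_i))\quad(i<n)\qquad\text{at }p.$$
Indeed, in the orthonormal basis $X,e_1,\dots,e_n,N$ at $p$, these conditions prescribe
$\langle A\cdot,\cdot\rangle$ on the pairs $(X,e_j)$, $(X,N)$, $(e_i,e_n)$ and $(e_i,N)$, for
$j\leq n$ and $i<n$. These are independent entries of a skew form, and we set the remaining
ones equal to zero. The $C^2$ field $\Pi(AX-V)$ on $\Sigma$ vanishes at $p$ together with its
differential. By Taylor's formula, the function $w=\langle AX,N\rangle$ satisfies
$$w=\langle V,N\rangle+\langle\Pi(AX-V),N\rangle\geq-C|y-y(p)|^2\qquad\text{on }\Sigma.$$

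Let $\mathcal L=L-Q-(n-1)\sigma$. Since $\sum F^{ii}\lambda_i\langle Ae_i,e_i\rangle=0$,
formulas \eqref{LXN} give
$$\mathcal Lw=\langle AX,\nabla f\rangle\leq C.$$
The coefficient of order zero in $\mathcal L$ is negative. So $\mathcal L$ obeys the maximum
principle, and $\mathcal L\phi\leq L\phi$ whenever $\phi\geq0$. By \eqref{hess}, \eqref{rho}
and the bound $F^{ii}\geq f/\sigma$ from \eqref{alg}, over the collar $U$ we have
$$Le^{k\rho}\geq ke^{k\rho}\Big(c\sigma-C+\frac{ck}{\sigma}\Big)\geq c\sigma$$
once $k$ is fixed large, because $\sigma/2+k/\sigma\geq\sqrt{2k}$. Now consider
$$\Psi=w+B_1|y-y(p)|^2+B_2(1-e^{k\rho}).$$
Choose $B_1$ so that $\Psi\geq0$ on $\Sigma$. Then choose $B_2$ so that $\Psi\geq0$ where
$J=1/2$ and $\mathcal L\Psi<0$ over $U$. The maximum principle gives $\Psi\geq0$ over $U$.
Since $\Psi(p)=0$, we get $\Psi_n(p)\geq0$, hence $w_n(p)\geq-C$. Finally,
$w_n=\langle Ae_n,N\rangle+h(V,e_n)$ at $p$.
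\end{proof}

\subsubsection{The mixed derivatives}
Let $p\in\Sigma$ and $i<n$. Let $V$ be the orthogonal projection onto $T\Sigma$ of the constant
vector $\pm e_i(p)$. Then $\langle V,N\rangle=0$ on $\Sigma$, and Lemma \ref{key} gives
$|h_{in}(p)|\leq C$.

\subsubsection{The double normal derivative}
By \eqref{eqb}, it is enough to show that $F^{nn}\geq c$ on $\Sigma$. Let $m\in(0,C]$ be the
minimum of $F^{nn}/\nu$ on $\Sigma$, attained at $p$, and let
$$V=mT-\tr\II.$$
This field is bounded in $C^2$ because $\Sigma$ is $C^4$. By \eqref{hprime},
$\langle V,N\rangle=F^{nn}-m\nu\geq0$, with equality at $p$. So $V(p)$ is tangent to $M$, and
\eqref{conv} gives
$$\langle V,e_n\rangle\rho_n=d\rho(V)=-d\rho(\tr\II)\geq c\qquad\text{at }p.$$
As $-C\leq\rho_n<0$, this means $\langle V,e_n\rangle\leq-c$. Lemma \ref{key} and the bound on
the mixed derivatives now give $h_{nn}(p)\leq C$. Hence $\sigma(p)\leq C$, and
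$F^{nn}(p)\geq f/\sigma\geq c$ by \eqref{alg}. Thus $m\geq c$, and $F^{nn}\geq m\nu\geq c$ on
all of $\Sigma$.

\medskip
We have shown that $\sigma\leq C$ on $\Sigma$. With Proposition \ref{global} this proves
\eqref{goal}, and completes the proof of Theorem \ref{main}.\qed

\appendix
\section{The necessary regularity of $\partial\Omega$}\label{app}

The example in (b) is modelled on those of X.-J. Wang \cite{XW} for the Monge--Amp\`ere
equation.

\begin{prop}
Keep the hypotheses of Theorem \ref{main}, but assume only $\partial\Omega\in C^2$.
\begin{enumerate}
\item[(a)] If $H>\mathcal H_2[\varphi]$ and \eqref{DP} has an admissible solution in
$C^{4,\alpha}(\Ob)$, then $\partial\Omega\in C^{4,\alpha}$.
\item[(b)] There are data with $\partial\Omega\in C^{2,1}$, $H$ constant, and $\varphi$ smooth
satisfying {\rm(H1)} and {\rm(H2)}, for which \eqref{DP} has no admissible solution.
\end{enumerate}
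\end{prop}
\begin{proof}
(a) Lemma \ref{comp} gives $u\leq\varphi$. If $Du=D\varphi$ at a boundary point, then
$\mathcal E(u-\varphi)>0$ near that point, with $\mathcal E$ as in the proof of that lemma.
This contradicts Hopf's lemma. So $\partial\Omega$ is locally a regular level set of a
$C^{4,\alpha}$ extension of $u-\varphi$.

(b) We work in the coordinate $y$. Let $R=1/20$, fix $y_0$ with $|y_0|=R$, and set
$$\Omega=\{y:\ |y|<2R,\ \ |y|^2-R^2-|y-y_0|^3<0\}.$$
The defining function is $C^{2,1}$, has Hessian at least $I$ for $|y|\leq2R$, and is positive
for $|y|=2R$. So $\Omega$ is strictly convex and $C^{2,1}$, with $0\in\Omega$ and
$y_0\in\partial\Omega$. The function
$$q=|y-2y_0|^2-R^2=2|y-y_0|^2-(|y|^2-R^2)$$
satisfies $q>0$ and $|Dq|\geq2R$ in $\Omega$, and $q\leq2|y-y_0|^2$ on $\partial\Omega$. For
small $\varepsilon>0$ put
$$w_1=\varepsilon(|y|^2-R^2),\qquad w_2=\frac\varepsilon3\,q^{3/2},\qquad
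\varphi=\arcsin\frac{w_1}\mu,\qquad\psi=\arcsin\frac{w_2}\mu.$$
Both $\varphi$ and $\psi$ are spacelike, and $0\leq\psi\leq\varphi=O(|y-y_0|^3)$ on
$\partial\Omega$.

Their graphs have equations $X_{n+2}=w(y)$ with $w=w_1,w_2$. Applying \eqref{hess} and
\eqref{wy} to $\phi=X_{n+2}-w$, we find
$$d\phi(N)\,h=D^2w(dy,dy)+(y\cdot Dw-w)\,g,$$
where $d\phi(N)\to1$ uniformly as $\varepsilon\to0$. For $w_1$ the right-hand side is positive
definite, which is (H1). For $\varepsilon=0$, the form $\langle\II,\xi\rangle$ is positive
definite for both inward null normals $\xi$, since $\Sigma$ is then strictly convex in the
totally geodesic slice $t=0$. This persists for small $\varepsilon$ and implies (H2). For $w_2$
we have $|y\cdot Dw_2-w_2|\leq13R^2\varepsilon q^{1/2}$, so the right-hand side is at least
$\frac\varepsilon4(q^{1/2}|dy|^2+q^{-1/2}dq^2)$. All the principal curvatures of the graph of
$\psi$ are thus at least $c\varepsilon q^{1/2}$, and the largest is at least
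$c\varepsilon q^{-1/2}$. Hence $\mathcal H_2[\psi]\geq H$ in $\Omega$ for some constant $H>0$.

Suppose that $u$ is an admissible solution for these data, and let $p$ be the point of $\Sigma$
above $y_0$. Lemma \ref{comp} gives $u\geq\psi\geq0=u(y_0)$, so $t_n\geq0$ at $p$. Since
$t=O(|y-y_0|^3)$ on $\Sigma$ and the slice $t=0$ is totally geodesic, at $p$ we have $dt=0$ on
$T\Sigma$ and $dt(\II)=0$. The derivation of \eqref{hprime} then applies at $p$ with $t$ in
place of $\tau$, and gives $h'=-\nu\frac{t_n}{\rho_n}d\rho(\II)\leq0$. This contradicts
$\tr h'=F^{nn}>0$.
\end{proof}

\end{document}
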